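\documentclass{article}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{theorem}
\usepackage{hyperref}
\theoremstyle{change}
\newtheorem{theorem}{Theorem:}[section]
\newtheorem{proposition}[theorem]{Proposition:}
\newtheorem{lemma}[theorem]{Lemma:}
\newtheorem{corollary}[theorem]{Corollary:}
{\theorembodyfont{\rmfamily}\newtheorem{remark}[theorem]{Remark:}}
{\theorembodyfont{\rmfamily}\newtheorem{example}[theorem]{Example:}}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hspace*{\fill}$\Box$\medskip}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\HC}{\mathcal{H}}
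\newcommand{\NC}{\mathcal{N}}
\newcommand{\RC}{\mathcal{R}}
\newcommand{\XC}{\mathcal{X}}
\newcommand{\DC}{\mathcal{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wG}{\widetilde{G}}
\newcommand{\wphi}{\widetilde{\varphi}}

\begin{document}

\title{Jordan decomposition and recurrence for flows of automorphisms: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ayala, Da Silva and Jouan stated that every flow of automorphisms of a connected Lie group has a Jordan decomposition, and that its recurrent points are the points fixed by both the hyperbolic and the nilpotent component. We give a short proof of the first statement. The second is false in general: it fails on the cylinder. The same short argument determines the recurrent set on every connected Lie group, and gives the stated formula whenever the center contains no circle.
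\end{abstract}

\section{Introduction}

Flows of automorphisms appear in control theory as the drifts of linear systems on Lie groups \cite{AT}. On a vector space, the behavior of the drift is read from the Jordan form of a matrix. In \cite{ADJ}, Ayala, Da Silva and Jouan carried this point of view to connected Lie groups, and their decomposition has since been used in the study of chain recurrence \cite{DP} and of stabilization \cite{AD}. Our purpose is to simplify the proof of their main result and to correct its statement.

Let $G$ be a connected Lie group with Lie algebra $\fg$. Let $\XC$ be a \emph{linear} vector field on $G$, that is, the generator of a flow $\{\varphi_t\}_{t\in\R}$ of automorphisms. Then $(d\varphi_t)_e=\rme^{t\DC}$ for a derivation $\DC$ of $\fg$, which has elliptic, hyperbolic and nilpotent parts $\DC_\EC,\DC_\HC,\DC_\NC$. A \emph{Jordan decomposition} of $\XC$ is an expression
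\[
\XC=\XC_\EC+\XC_\HC+\XC_\NC
\]
by commuting linear vector fields with these three derivations. We write $\varphi^\EC_t,\varphi^\HC_t,\varphi^\NC_t$ for their flows. According to \cite[Theorems 1.1 and 1.2]{ADJ}, this decomposition always exists and the recurrent set of $\varphi_t$ is
\begin{equation}\label{old}
\RC(\varphi_t)=\fix(\varphi^\HC_t)\cap\fix(\varphi^\NC_t).
\end{equation}

Formula (\ref{old}) cannot be proved in that generality. On the cylinder $\R\times\R/\Z$, the nilpotent flow $(u,[v])\mapsto(u,[v+tu])$ makes every point recurrent, but fixes only those with $u=0$ (Example \ref{shear}). The correct statement involves the \emph{toral component} $T(G)$, the largest torus in the center of $G$.

\begin{theorem}\label{A}
For any connected Lie group $G$ and any linear vector field on $G$,
\[
\RC(\varphi_t)=\fix(\varphi^\HC_t)\cap\{x\in G;\ \varphi^\NC_t(x)\in xT(G)\ \mbox{ for all } t\in\R\}.
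\]
In particular, (\ref{old}) is true if $T(G)$ is trivial or if $\XC_\NC=0$.
\end{theorem}

The existence statement, on which Theorem \ref{A} relies, needs no change.

\begin{theorem}\label{B}
The Jordan decomposition of $\XC$ exists for every connected $G$ and every linear $\XC$.
\end{theorem}

Both proofs come from one observation. By Ado's theorem, $\fg$ can be realized by matrices so that $\DC$ is the commutator with a matrix $A$. Up to coverings, $\varphi_t$ is then conjugation by $\rme^{tA}$, and the Jordan parts of $A$ produce its components. Theorem \ref{B} follows because these parts are polynomials in $A$, and Theorem \ref{A} follows from the case of vector spaces and the computation of one trace. This replaces the cocycle estimates, the invariant Levi subgroup, the dynamical subgroups and the Riemannian metric used in \cite{ADJ}, and there is no division into classes of groups. Apart from Ado's theorem in its plain form, we use only linear algebra and the basic correspondence between Lie groups and Lie algebras.

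Several ingredients are due to others. The case of vector spaces is the continuous-time version of a result of Patr\~ao \cite[Proposition 4.2]{P}, and we reprove the part we need. Caldas and Patr\~ao \cite{CP} applied it to matrix conjugation in order to find the recurrent set of an inner automorphism of a linear semisimple group. In \cite[Proposition 3.1]{ADJ} it is applied to the adjoint representation. We follow these works, with a larger representation that also detects the center. The plan of descending the components from the universal cover is that of \cite{ADJ}. Theorem \ref{B} could also be deduced from Wigner's theorem \cite{W} that the identity component of $\mathrm{Aut}(G)$ has finite index in a real algebraic group (see also \cite{DSh}). That theorem already contains the descent problem, and we do not use it.

Section 2 contains two elementary lemmas and the matrix realization. In Section 3 we determine the recurrent set of a field having a Jordan decomposition, and we discuss the counterexample. Section 4, which does not depend on Section 3, shows that the decomposition always exists.

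\subsection*{Notations}

The identity of a group is $e$, and $Z(G)_0$ is the identity component of the center of $G$. The Lie algebra of $T(G)$ is $\ft$. For linear maps we put $\ad(A)B=[A,B]=AB-BA$. Unless otherwise stated, the index $j$ runs over $\{\EC,\HC,\NC\}$. References to \cite{ADJ} are to its arXiv version.

\section{Preliminaries}

For a flow $\{\phi_t\}_{t\in\R}$, we write $x\in\fix(\phi_t)$ when $\phi_t(x)=x$ for every $t$. We write $x\in\RC(\phi_t)$, and call $x$ \emph{recurrent}, when $\phi_{t_k}(x)\to x$ along some sequence $t_k\to+\infty$. These are the definitions used in \cite{ADJ}.

\subsection{Dynamics on vector spaces}

Let $A$ be an endomorphism of a finite-dimensional real vector space $V$. There is a unique decomposition $A=A_\EC+A_\HC+A_\NC$ into commuting maps such that $A_\EC$ is elliptic (semisimple with imaginary eigenvalues), $A_\HC$ is hyperbolic (diagonalizable over $\R$) and $A_\NC$ is nilpotent. On the generalized $\lambda$-eigenspace of $A$ in $V_\C$, they act as $i\operatorname{Im}\lambda$, $\operatorname{Re}\lambda$ and $A-\lambda$. We recall two standard facts.

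\begin{itemize}
\item[(J1)] Each $A_j$ is a polynomial in $A$, by the Chinese remainder theorem. Hence $A_j$ commutes with every map that commutes with $A$. It also preserves every $A$-invariant subspace $W$, and $(A|_W)_j=A_j|_W$.
\item[(J2)] $\ad(A)_j=\ad(A_j)$. This follows from uniqueness, since $\ad$ preserves commutation, semisimplicity and nilpotency, and the eigenvalues of $\ad(B)$ are the differences of those of $B$.
\end{itemize}

\begin{lemma}\label{linear}
If $v\in\RC(\rme^{tA})$, then $A_\HC v=A_\NC v=0$. Consequently, if $B\in\gl(V)$ is recurrent for the flow $B\mapsto\rme^{tA}B\rme^{-tA}$, then $B$ commutes with $A_\HC$ and $A_\NC$.
\end{lemma}

\begin{proof}
The components of $v$ in the generalized eigenspaces of $A$ in $V_\C$ are recurrent. So we may assume that $v\neq0$ lies in one of these spaces, with eigenvalue $\lambda$. Let $p\geq0$ be the largest integer with $A_\NC^pv\neq0$. As $t\to+\infty$,
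\[
|\rme^{tA}v|=\rme^{t\operatorname{Re}\lambda}\,|\rme^{tA_\NC}v|\sim\rme^{t\operatorname{Re}\lambda}\,\frac{t^p}{p!}\,|A_\NC^pv|.
\]
This can tend to $|v|\neq0$ along a sequence $t_k\to+\infty$ only if $\operatorname{Re}\lambda=0$ and $p=0$, which is the first assertion. For the second, apply the first to $\ad(A)$ and use (J2).
\end{proof}

\subsection{Linear vector fields}

The group $Z(G)_0$ is closed, connected and abelian, so $Z(G)_0\cong T(G)\times\R^d$. \emph{Every flow of automorphisms of $G$ fixes $T(G)$ pointwise.} Indeed, the flow preserves the finite set of elements of $T(G)$ of any given order, so it fixes these elements by continuity, and the elements of finite order are dense in $T(G)$.

The following lemma is all we need about elliptic flows.

\begin{lemma}\label{elliptic}
Let $\psi_t$ be a flow of automorphisms of $G$ whose derivation $E$ is elliptic. Let $x\in G$, and let $c:\R\to Z(G)_0$ be a one-parameter subgroup. Then
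\[
\psi_{t_k}(x)\,c(t_k)\to x\ \mbox{ for some } t_k\to+\infty\quad\iff\quad c(\R)\subset T(G).
\]
\end{lemma}

\begin{proof}
The closure $K$ of $\{\rme^{tE};\ t\in\R\}$ in $\GL(\fg)$ is a compact group. Write $x=\exp Y_1\cdots\exp Y_m$ and define $f:K\to G$ by $f(a)=\exp(aY_1)\cdots\exp(aY_m)$. Then $f$ is continuous and $\psi_t(x)=f(\rme^{tE})$.

Suppose that $\psi_{t_k}(x)c(t_k)\to x$. Since $f(K)$ is compact, the points $c(t_k)$ stay in a compact subset of $Z(G)_0$. Their $\R^d$-components have the form $t_kw$ for a fixed vector $w$. Thus $w=0$, that is, $c(\R)\subset T(G)$.

Conversely, if $c(\R)\subset T(G)$, then $h(t)=(\rme^{tE},c(t))$ is a one-parameter subgroup of the compact group $K\times T(G)$. Choose integers $n_k$ such that $h(n_k)$ converges and $t_k:=n_{k+1}-n_k\to+\infty$. Then $h(t_k)\to(\id,e)$, and so $\psi_{t_k}(x)c(t_k)\to f(\id)=x$.
\end{proof}

We now fix a linear vector field $\XC$, with flow $\varphi_t$ and derivation $\DC$, and realize it by matrices. \emph{Ado's theorem} states that every finite-dimensional real Lie algebra is isomorphic to a subalgebra of some $\gl(n,\R)$ (see \cite[Appendix B]{K}). Applying it to the semidirect product $\fg\rtimes_\DC\R$, we may assume that
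\[
\fg\subset\gl(n,\R)\quad\mbox{and}\quad\DC=\ad(A)|_\fg\quad\mbox{for some } A\in\gl(n,\R).
\]
By (J1) and (J2), $\DC_j=\ad(A_j)|_\fg$. In particular, each $\DC_j$ is a derivation.

Let $\pi:\wG\to G$ be the universal covering, and let $\Gamma$ be its kernel, a discrete central subgroup. Since $\wG$ is simply connected, $\rme^{t\DC}$ and $\rme^{t\DC_j}$ integrate to smooth flows of automorphisms $\wphi_t$ and $\wphi^j_t$ of $\wG$. The inclusion $\fg\subset\gl(n,\R)$ integrates to a homomorphism $\rho:\wG\to\GL(n,\R)$ with discrete kernel. We have $\pi\circ\wphi_t=\varphi_t\circ\pi$ and
\begin{equation}\label{model}
\rho(\wphi_t(y))=\rme^{tA}\rho(y)\rme^{-tA},\qquad
\rho(\wphi^j_t(y))=\rme^{tA_j}\rho(y)\rme^{-tA_j},
\end{equation}
because in each identity the two sides are homomorphisms on $\wG$ with the same differential.

\begin{proposition}\label{fixed}
Let $y\in\wG$ satisfy $\pi(y)\in\fix(\varphi_t)$, as every $y\in\Gamma$ does. Then $\rho(y)$ commutes with $A$ and with each $A_j$, and $y\in\fix(\wphi^j_t)$ for each $j$.
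\end{proposition}

\begin{proof}
The curve $\wphi_t(y)$ lies in a fiber of $\pi$. This fiber is discrete, so the curve is constant. By (\ref{model}), $\rho(y)$ commutes with $A$, and hence with $A_j$ by (J1). By (\ref{model}) again, the curve $\wphi^j_t(y)$ lies in a fiber of $\rho$, so it is constant too.
\end{proof}

\section{Recurrent points of linear vector fields}

Here we suppose that $\XC$ has a Jordan decomposition, which by Section 4 is no restriction. Comparing differentials, we get $\pi\circ\wphi^j_t=\varphi^j_t\circ\pi$ and $\varphi_t=\varphi^\EC_t\circ\varphi^\NC_t\circ\varphi^\HC_t$. The representation $\rho$ need not descend to $G$. However, conjugation by $\rho$ does descend once it is restricted to the commutant of $\rho(\Gamma)$, and this is enough.

\begin{proposition}\label{key}
If $x\in\RC(\varphi_t)$, there is a central element $Z\in\fg$ such that $\DC_\EC Z=0$ and
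\[
\varphi^\HC_t(x)=x,\qquad\varphi^\NC_t(x)=x\exp(tZ)\qquad\mbox{for all } t\in\R.
\]
\end{proposition}

\begin{proof}
Let $\fm$ be the associative algebra of the real $n\times n$ matrices that commute with $\rho(\Gamma)$. It contains $A$ and the $A_j$ by Proposition \ref{fixed}. Since $\Gamma$ is central, it contains $\rho(\wG)$, and therefore $\fg$. The formula
\[
\sigma(\pi(y))B=\rho(y)B\rho(y)^{-1},\qquad y\in\wG,\ B\in\fm,
\]
defines a continuous representation $\sigma:G\to\GL(\fm)$. Put $L=\ad(A)|_\fm$, so that $L_j=\ad(A_j)|_\fm$ by (J1) and (J2). By (\ref{model}),
\[
\sigma(\varphi_t(x))=\rme^{tL}\sigma(x)\rme^{-tL}.
\]

Let $j\in\{\HC,\NC\}$. Since $x$ is recurrent, Lemma \ref{linear} gives $\sigma(x)^{-1}L_j\sigma(x)=L_j$. Writing $x=\pi(y)$ and $g=\rho(y)$, this says that $[g^{-1}A_jg,B]=[A_j,B]$ for all $B\in\fm$. In other words,
\begin{equation}\label{central}
Z_j:=g^{-1}A_jg-A_j\quad\mbox{commutes with every element of }\fm.
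\end{equation}
In particular $Z_j$ commutes with $A_j$, and (\ref{model}) gives
\[
\rho\big(y^{-1}\wphi^j_t(y)\big)=g^{-1}\rme^{tA_j}g\,\rme^{-tA_j}=\rme^{t(A_j+Z_j)}\rme^{-tA_j}=\rme^{tZ_j}.
\]
Differentiating at $t=0$ shows that $Z_j\in\fg$. The curve $y^{-1}\wphi^j_t(y)\exp_{\wG}(-tZ_j)$ then lies in the discrete group $\ker\rho$, so it is identically $e$. Projecting to $G$, we obtain
\[
\varphi^j_t(x)=x\exp(tZ_j).
\]
By (\ref{central}), the element $Z:=Z_\NC$ is central in $\fg$ and $\DC_\EC Z=[A_\EC,Z]=0$.

It remains to see that $Z_\HC=0$. The matrices $A_\HC$ and $g^{-1}A_\HC g=A_\HC+Z_\HC$ commute and are diagonalizable over $\R$, so their difference $Z_\HC$ is diagonalizable over $\R$. Since $Z_\HC$ commutes with $g\in\fm$,
\[
\tr(Z_\HC^2)=\tr(g^{-1}Z_\HC A_\HC\,g)-\tr(Z_\HC A_\HC)=0.
\]
Hence all the eigenvalues of $Z_\HC$ vanish, and $Z_\HC=0$.
\end{proof}

We can now describe the recurrent set.

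\begin{theorem}\label{recurrent}
A point $x\in G$ is recurrent for $\varphi_t$ if and only if
\[
\varphi^\HC_t(x)=x\quad\mbox{and}\quad\varphi^\NC_t(x)\in xT(G)\qquad\mbox{for all } t\in\R.
\]
\end{theorem}

\begin{proof}
Put $c(t)=x^{-1}\varphi^\NC_t(x)$. If $x$ is recurrent, Proposition \ref{key} shows that $x\in\fix(\varphi^\HC_t)$ and that $c$ is a one-parameter subgroup of $Z(G)_0$ fixed pointwise by $\varphi^\EC_t$. Therefore
\begin{equation}\label{orbit}
\varphi_t(x)=\varphi^\EC_t\big(x\,c(t)\big)=\varphi^\EC_t(x)\,c(t),
\end{equation}
and Lemma \ref{elliptic} gives $c(\R)\subset T(G)$.

Conversely, suppose that $x\in\fix(\varphi^\HC_t)$ and $c(\R)\subset T(G)$. Since flows of automorphisms fix $T(G)$ pointwise, (\ref{orbit}) holds again, and
\[
c(t+s)=c(t)\,\varphi^\NC_t(c(s))=c(t)c(s).
\]
By Lemma \ref{elliptic}, $x$ is recurrent.
\end{proof}

The next consequence measures exactly how far (\ref{old}) is from being true.

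\begin{corollary}\label{defect}
The set $\RC(\varphi_t)$ is a closed subgroup of $G$. The relation $\varphi^\NC_t(x)=x\exp(t\,\omega(x))$, $t\in\R$, defines a homomorphism $\omega:\RC(\varphi_t)\to\ft$ with
\[
\ker\omega=\fix(\varphi^\HC_t)\cap\fix(\varphi^\NC_t).
\]
Thus (\ref{old}) holds if and only if $\omega=0$. This is the case when $T(G)$ is trivial or $\XC_\NC=0$.
\end{corollary}

\begin{proof}
Since $T(G)$ is closed and central, the conditions of Theorem \ref{recurrent} define a closed subgroup. The map $\omega$ is well defined by Proposition \ref{key} and Theorem \ref{recurrent}. For recurrent $x,x'$ we have $\varphi^\NC_t(xx')=xx'\exp\big(t(\omega(x)+\omega(x'))\big)$, so $\omega$ is a homomorphism. Its kernel is read from Theorem \ref{recurrent}.
\end{proof}

The homomorphism $\omega$ can be nonzero, even on an abelian group.

\begin{example}\label{shear}
Let $G=\R\times\R/\Z$, and consider the flow of automorphisms
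\[
\varphi_t(u,[v])=(u,[v+tu]),\qquad\mbox{with}\qquad\DC=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]
Since $\DC$ is nilpotent, $\varphi^\NC_t=\varphi_t$ and $\varphi^\EC_t=\varphi^\HC_t=\id$. A point with $u=0$ is fixed, and a point with $u\neq0$ is periodic with least period $1/|u|$. Hence
\[
\RC(\varphi_t)=G,\qquad\mbox{whereas}\qquad\fix(\varphi^\HC_t)\cap\fix(\varphi^\NC_t)=\{0\}\times\R/\Z.
\]

The same happens on any connected $G$ that has a nonzero $Z\in\ft$ and a nonzero continuous homomorphism $\chi:G\to\R$. As $\chi$ vanishes on the compact group $T(G)$, the maps $\varphi_t(x)=x\exp(t\chi(x)Z)$ form a flow of automorphisms with $\DC^2=0$. Every point is recurrent by Theorem \ref{recurrent}, but the fixed set is $\ker\chi$. Maps of this form are well known under the name of shear automorphisms (see \cite{DSh}).
\end{example}

\begin{remark}
The gap in \cite{ADJ} is in Case 2 of the proof of Theorem 3.3 there. From the fact that $xT(G)$ is fixed by the flow that $\varphi^\HC_t\circ\varphi^\NC_t$ induces on $G/T(G)$, it is inferred that $x\in\fix(\varphi^\HC_t\circ\varphi^\NC_t)\,T(G)$. But an invariant coset of $T(G)$ need not contain a fixed point: in Example \ref{shear} it is rotated. The existence proof in \cite{ADJ} applies (\ref{old}) only to simply connected groups, and is not affected by this gap.
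\end{remark}

\section{Jordan decomposition}

We return to an arbitrary linear vector field and prove Theorem \ref{B}, together with the description of the fixed points given in \cite[Corollary 3.4]{ADJ}. Only Proposition \ref{fixed} is needed.

\begin{theorem}\label{decomposition}
Let $G$ be connected and let $\XC$ be linear. Then $\XC$ has a unique Jordan decomposition, and
\[
\fix(\varphi_t)=\fix(\varphi^\EC_t)\cap\fix(\varphi^\HC_t)\cap\fix(\varphi^\NC_t).
\]
\end{theorem}

\begin{proof}
By Proposition \ref{fixed}, each flow $\wphi^j_t$ fixes $\Gamma$ pointwise. It therefore descends to a flow of automorphisms $\varphi^j_t$ of $G=\wG/\Gamma$, with $(d\varphi^j_t)_e=\rme^{t\DC_j}$. An automorphism of a connected group is determined by its differential at $e$. Hence the flows $\varphi^j_t$ are unique, they commute with one another and with the flow of $\XC$, and $\varphi_t=\varphi^\EC_t\circ\varphi^\HC_t\circ\varphi^\NC_t$. Their generators form the Jordan decomposition of $\XC$.

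In the equality of fixed sets, the inclusion $\subset$ follows from Proposition \ref{fixed}, and the inclusion $\supset$ from the product formula.
\end{proof}

Theorems \ref{recurrent} and \ref{decomposition} together prove Theorem \ref{A}.

\begin{remark}
Applied to the linear vector field $\XC_\HC+\XC_\NC$, Theorem \ref{decomposition} gives
\[
\fix(\varphi^\HC_t\circ\varphi^\NC_t)=\fix(\varphi^\HC_t)\cap\fix(\varphi^\NC_t).
\]
This is the remaining equality asserted in \cite[Theorem 3.3]{ADJ}, and it holds on every connected Lie group.
\end{remark}

\end{document}
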